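\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\LARGE\sf Skew and normally reflected Brownian motion}
\vspace{0.4cm}
\centerline{\LARGE\sf on a moving Lipschitz interface}
\vspace{1cm}

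\noindent{\bf Summary}: Let $d\ge1$, $0\le p\le1$, and let $\ph(t,x')$ be Lipschitz in $x'\in\R^{d-1}$, with an arbitrary constant, and H\"older continuous of order $\gamma>\frac12$ in $t$. For every starting point we construct a solution to
$$
dX_t=dW_t+(2p-1)N(t,X'_t)\,d\ell_t,\qquad N=(-\nabla\ph,1),
$$
where $\ell$ is the symmetric local time of $X$ on the moving interface $x_d=\ph(t,x')$. The solution is unique in law among solutions with bounded densities, depends continuously on $\ph$, and has a transition density with two-sided Gaussian bounds. The motion need not be monotone or of bounded variation. The case $p=1$ is reflecting Brownian motion in a time dependent Lipschitz graph domain. The exponent $\frac12$ is sharp: for $\gamma=\frac12$ the Gaussian bounds fail, and normally reflected Brownian motions can converge to an obliquely reflected one. In dimension one we obtain strong existence and pathwise uniqueness, also for squared Bessel and CIR processes of any dimension with skew reflection on a strictly positive $\gamma$-H\"older curve.

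\section{Introduction}
Write $x=(x',x_d)\in\R^{d-1}\times\R$ and consider the moving interface $\Gamma=\{x_d=\ph(t,x')\}$, where
\begin{equation}\label{class}
|\ph(t,x')-\ph(s,z')|\le M|x'-z'|+K|t-s|^\gamma .
\end{equation}
Put $Y(t,x)=x_d-\ph(t,x')$, $N=\nabla Y=(-\nabla\ph,1)$ and $\beta=2p-1$. We study the equation
\begin{equation}\label{sde}
X_t=x+W_t+\beta\int_s^tN(r,X'_r)\,d\ell_r,\qquad t\ge s,
\end{equation}
in which
\begin{equation}\label{lt}
\ell_t=\lim_{\eps\downarrow0}\ell^\eps_t,\qquad \ell^\eps_t=\frac1{2\eps}\int_s^t\I_{\{|Y(r,X_r)|<\eps\}}\,dr .
\end{equation}
For smooth $\ph$, the term $N\,d\ell$ is the unit normal times the symmetric local time of the signed distance to the interface. Under (\ref{class}) the process $Y(t,X_t)$ need not be a semimartingale, which is why we define $\ell$ by (\ref{lt}).

Equation (\ref{sde}) belongs to the time dependent form
$$
{\cal E}(u,v)=\int\Big(\tfrac12\nabla u\cdot\nabla v-v\,\partial_tu\Big)\rho\,dx\,dt,\qquad \rho=1+\beta\sgn Y ,
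$$
and formally
\begin{equation}\label{obstacle}
{\cal E}(u,u)=\tfrac12\int|\nabla u|^2\rho\,dx\,dt-\beta\int_\Gamma u^2\,\partial_t\ph\,dx'dt .
\end{equation}
If $\rho$ increases in time, the last term has the favourable sign. This is the setting of Russo and Trutnau \cite{RT}. In \cite{T1} Trutnau used it to construct squared Bessel and Cox-Ingersoll-Ross (CIR) processes with skew reflection on a curve of class $H^{1,2}_{loc}$. His construction needs an increasing curve when $p<\frac12$, excludes $p\in\{0,1\}$, and holds outside an exceptional set of starting points. He asked whether the monotonicity of $\rho$ can be removed, and suggested that this might be impossible.

We remove it in every dimension, for every $p\in[0,1]$ and every starting point, assuming only (\ref{class}) with $\gamma>\frac12$. Then the normal $N$ is merely bounded and measurable, and the velocity $\partial_t\ph$ in (\ref{obstacle}) is merely a distribution. Theorem \ref{main} gives existence, uniqueness in law among solutions with bounded densities, Aronson's two-sided bounds, and stability under locally uniform convergence of $\ph$. Theorem \ref{cir} gives strong existence and pathwise uniqueness for the CIR equation of \cite{T1} on curves that may have unbounded variation. Theorem \ref{sharp} shows that both the stability and the Gaussian bounds fail for $\gamma=\frac12$, even with arbitrarily small $M$ and $K$.

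Let us compare this with earlier work. In a fixed Lipschitz domain, reflecting Brownian motion from every point and its heat kernel estimates are due to Bass and Hsu \cite{BH}. Uniqueness is studied in \cite{B,BBC}. As $N$ is defined only almost everywhere, a regularity condition on the solution is needed there too; in \cite{BBC} it is put on the local time. For skew reflection on fixed surfaces see \cite{P,T3}. For moving domains with $d\ge2$, Burdzy, Chen and Sylvester \cite{BCS} assume a smooth boundary, Nystr\"om and \"Onskog \cite{NO} an exterior sphere condition, and Lundstr\"om and \"Onskog \cite{LO} a smooth direction of reflection. None of these covers normal reflection on a general Lipschitz graph. For $d=1$, \'Etor\'e and Martinez \cite{EM} treat skew reflection on $C^1$ curves, and \cite{T2} gives criteria for pathwise uniqueness on curves of bounded variation.

The closest analytic work is that of Hofmann and Lewis \cite{HL1,HL2}, which follows Brown's work on cylinders \cite{Br}. They solve the $L^2$ and $L^q$ Neumann problems for the heat equation above graphs whose half time derivative is small in BMO. For $p=1$, the $L^2$ bound in our Proposition \ref{apriori} is essentially contained in their theory. We give a proof that covers the transmission problem as well and uses no singular integrals. Pointwise regularity for parabolic transmission problems with moving interfaces of class $C^{1,\alpha}$ in space is obtained in \cite{DX,JS}.

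Our method has three steps, all carried out for smooth $\ph$ with constants that depend only on (\ref{class}). The first replaces the coercivity of ${\cal E}$. If the jump of the normal derivative of a solution $u$ is in $L^2(\Gamma)$, then $u$ has $\frac34$ of a time derivative and $\nabla u$ has $\frac14$. This just fails to control $\int\rho\,\partial_tu\,\partial_du$, the critical term in the Rellich identity. Comparing $u$ with its time translates and using $\gamma>\frac12$, we gain a little regularity for $\nabla u$, and the estimate closes. We use the Rellich identity in Savar\'e's finite difference form \cite{S}. In the second step we compare with a frozen interface and obtain H\"older continuity by Campanato's iteration. In the third we show that $\rho\,dx$ is invariant up to an error $O(h^{\gamma-1/2})$ over a time $h$. This yields the Gaussian bounds and the continuity of the heat kernel in the forward variable. That continuity allows us to pass to the limit in the term $N\,d\ell$, although the normals converge only weakly.

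\section{Construction of the skew reflected process}
Fix $\gamma\in(\frac12,1)$, and let ${\cal C}(M,K)$ be the set of $\ph:\R\times\R^{d-1}\to\R$ that satisfy (\ref{class}). We fix any bounded Borel version of $N$. If $d=1$, then $x'$ is absent and $N=1$. The state space $E\subset\R^{1+d}$ is the closure of $\{\rho>0\}$. Thus $E=\R^{1+d}$ for $0<p<1$, and $E=\{Y\ge0\}$ for $p=1$. Functions on $\Gamma$ are regarded as functions of $(t,x')$ and are integrated against $dt\,dx'$.

\begin{defn}
A solution started at $(s,x)\in E$ consists of a filtered probability space, a Brownian motion $W$ for its filtration with $W_s=0$, and continuous adapted processes $X,\ell$ such that $(t,X_t)\in E$, (\ref{sde}) holds, and (\ref{lt}) holds in $L^1(\PP)$ for each $t$. It has bounded densities if $X_t$ has a density $m(t,\cdot)$ for $t>s$, and $m$ is bounded on $[a,b]\times\R^d$ whenever $s<a<b$.
\end{defn}

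\begin{theo}\label{main}
Let $d\ge1$, $p\in[0,1]$ and $\ph\in{\cal C}(M,K)$, with $M,K$ arbitrary.
\begin{itemize}
\item[(i)] For every $(s,x)\in E$ there is a solution with bounded densities, and any two such solutions have the same law. These laws form a strong Markov and strong Feller diffusion.
\item[(ii)] Its transition function is $k(s,x;t,z)\rho(t,z)\,dz$, where $k$ is jointly locally H\"older continuous for $(s,x),(t,z)\in E$, $s<t$. For $0<t-s\le T$,
\begin{equation}\label{gauss}
\frac{1}{C(t-s)^{d/2}}\,e^{-\frac{C|x-z|^2}{t-s}}\le k(s,x;t,z)\le\frac{C}{(t-s)^{d/2}}\,e^{-\frac{|x-z|^2}{C(t-s)}},
\end{equation}
where $C$ depends only on $d,p,\gamma,M,K,T$.
\item[(iii)] Let $\ph_n\in{\cal C}(M,K)$ converge locally uniformly to $\ph$, and let $x_n\to x$ with $(s,x_n)$ in the state space of $\ph_n$. Then the corresponding laws converge weakly on $C([s,\infty),\R^d)$.
\end{itemize}
\end{theo}

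For $\beta=0$ only the existence of $\ell$ needs proof, and section \ref{ident} gives it with the Gauss kernel as $k$. By the symmetry $x_d\mapsto-x_d$ we may therefore assume $0<\beta\le1$. The parabolic scaling
\begin{equation}\label{scale}
\ph\mapsto r^{-1}\ph(r^2t,rx')\quad\mbox{keeps $M$ and replaces $K$ by $Kr^{2\gamma-1}$.}
\end{equation}
So we may also assume $K\le K_0$, where $K_0=K_0(d,\beta,\gamma,M)\le1$ will be decreased finitely many times. We write $a\lesssim b$ if $a\le Cb$ with $C=C(d,\beta,\gamma,M)$.

\subsection{Uniform estimates for smooth interfaces}
\subsubsection{The transmission problem associated to (\ref{sde})}
Call $\ph\in{\cal C}(M,K)$ {\it smooth} if it is $C^\infty$, its derivatives of positive order are bounded, and $\partial_t\ph=0$ for large $|t|$. To {\it freeze} $\ph$ outside a time interval means to replace it by $\ph(\vartheta(t),x')$, where $\vartheta$ is smooth, $1$-Lipschitz, the identity on that interval, and locally constant outside a slightly larger one. This preserves ${\cal C}(M,K)$. Freezing and mollifying, we approximate any $\ph\in{\cal C}(M,K)$ locally uniformly by smooth $\ph_n\in{\cal C}(M,K)$ with $N_n\to N$ a.e. Until section \ref{limit}, $\ph$ is smooth.

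We call $(t,x',Y)$ the {\it flat coordinates}. Let $\D$ be the space of continuous functions on $\R^{1+d}$ which, in flat coordinates, lie in every Sobolev space $H^n$ on each side of $\Gamma$. For $u\in\D$ let $q_\pm$ be the traces of $N\cdot\nabla u$ from $\{\pm Y>0\}$, and let $j=q_+-q_-$. We say that $u$ has {\it data} $(f,F)$, where $F$ is a vector field, if
$$
u-\partial_tu-\tfrac12\Delta u=f\ \mbox{ off }\Gamma,\qquad pq_+-(1-p)q_-=\beta N\cdot F\ \mbox{ on }\Gamma .
$$
Integration by parts gives, for $v\in H^1(\R^{1+d})$,
\begin{align}
\int\rho\big[(u-\partial_tu)v+\tfrac12\nabla u\cdot\nabla v\big]&=\int\rho fv-\beta\int_\Gamma vN\cdot F=:L(v),\label{weighted}\\
\int\big[(u-\partial_tu)v+\tfrac12\nabla u\cdot\nabla v\big]&=\int fv-\tfrac12\int_\Gamma jv .\label{free}
\end{align}
Note that $L(v)=\int\rho fv+\beta\int_{Y>0}(v\dv F+F\cdot\nabla v)$.

For an open set $Q$, a function on $Q\cap E$ is called {\it $\ph$-caloric in $Q$} if it is continuous, smooth up to $\Gamma$ from each side contained in $E$, and satisfies $\partial_tu+\frac12\Delta u=0$ off $\Gamma$ and $pq_+=(1-p)q_-$ on $\Gamma$.

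In the coordinates $(t,x',\rho Y)$, followed by even reflection if $\beta=1$, this is a uniformly parabolic equation in divergence form. Its coefficients are bounded and measurable, and it has a bounded drift proportional to $\partial_t\ph$. The classical theory \cite{A,LSU} therefore gives the following facts.

\begin{itemize}
\item[(C1)] There is a continuous fundamental solution $k$, which satisfies (\ref{gauss}) with a constant that may depend on $\|\partial_t\ph\|_\infty$. The kernels $P_{s,t}(x,dz)=k(s,x;t,z)\rho(t,z)dz$ form a conservative transition function, with a continuous strong Markov process $X$. Extended by zero to $s\ge t$, the function $k(\cdot,\cdot\,;t,z)$ is $\ph$-caloric away from $(t,z)$, and for bounded $\psi$ the function $P_{\cdot,t}\psi$ is $\ph$-caloric away from $\{t\}\times\operatorname{supp}\psi$. We have $\int k(s,x;t,z)\rho(s,x)dx\to1$ as $s\uparrow t$. For $\psi\in C_c^\infty(\R^d)$ the forward equation reads
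\begin{equation}\label{forward}
P_{s,t}\psi(x)-\psi(x)=\int_s^tP_{s,r}(\tfrac12\Delta\psi)(x)\,dr+\beta\int_{\Gamma\cap((s,t)\times\R^d)}k(s,x;\cdot)\,N\cdot\nabla\psi .
\end{equation}
\item[(C2)] If $\ph$ does not depend on $t$, then (\ref{gauss}) holds with $C=C(d,\beta,M)$. Weak solutions then satisfy the De Giorgi-Nash local bound from $L^2$ to $C^{\alpha_0}$, up to $\Gamma$, with exponent and constant depending only on $d,\beta,M$.
\item[(C3)] For $f,F\in C_c^\infty$ there is $u\in\D$ with data $(f,F)$. If $F=0$, then on $E$
\begin{equation}\label{resolvent}
u(s,x)=\int_s^\infty e^{-(t-s)}P_{s,t}f(t,\cdot)(x)\,dt .
\end{equation}
\end{itemize}
Smoothness up to $\Gamma$ follows by difference quotients in flat coordinates. In (C3), $u$ vanishes for large $t$ and decays exponentially as $t\to-\infty$, where the problem is autonomous. If $\beta=1$, one solves the Neumann problem above $\Gamma$ and then the Dirichlet problem below $\Gamma$.

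\subsubsection{A substitute for the monotonicity of $\rho$}
Let $\|\cdot\|$ and $\|\cdot\|_\Gamma$ be the norms of $L^2(\R^{1+d})$ and $L^2(\Gamma)$, and put
$$
\|v\|_\circ^2:=\int\sup_{x_d}|v|^2\,dt\,dx'\le\|v\|\,\|\partial_dv\| .
$$
Write $T_rv(t,\cdot)=v(t+r,\cdot)$, $D_r=T_r-1$, and $v^y(t,x)=v(t,x+ye_d)$. Let $\Lambda$ be the Fourier multiplier $(1+|\tau|+|\xi|^2)^{1/2}$, where $(\tau,\xi)$ is dual to $(t,x)$. A set has {\it thickness} at most $a$ if it meets every line in direction $e_d$ in measure at most $a$. For example, $\{D_r\rho\ne0\}$ has thickness at most $Kr^\gamma$. Fix $\theta<1$ with
$$
\kappa:=\frac{\gamma\theta}2-\frac14>0 .
$$
Then $\theta>\frac12$ and $\kappa<\frac\gamma2-\frac14<\frac14$. For $u\in\D$ with data $(f,F)$ put
$$
B=\|f\|+\|\Lambda F\|,\qquad A=B+\|j\|_\Gamma .
$$
Our aim is to prove $A\lesssim B$.

\begin{lem}\label{fourier}
For all $r,\eps>0$, and every set $S$ of thickness at most $a$,
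\begin{gather*}
\|\Lambda^{5/4}u\|\lesssim A,\qquad\|D_ru\|\lesssim Ar^{3/4},\qquad\|D_r\nabla u\|\lesssim Ar^{1/4},\qquad\|D_ru\|_\circ\lesssim Ar^{1/2},\\
\|\nabla(u^\eps-u)\|\lesssim A\eps^{1/2},\qquad\|\I_S\nabla u\|\lesssim Aa^{\theta/2}.
\end{gather*}
\end{lem}
\begin{proof}
By (\ref{free}), $(1-\partial_t-\frac12\Delta)u=f-\frac12\mu$, where $\mu$ is the measure $j\,dt\,dx'$ on $\Gamma$. For fixed $\xi_d$, $\widehat\mu$ is the Fourier transform in $(t,x')$ of $je^{-i\xi_d\ph}$. Hence $\int|\widehat\mu|^2d\tau\,d\xi'\lesssim\|j\|_\Gamma^2$ for every $\xi_d$. If a multiplier $\mathfrak m$ satisfies $|\mathfrak m|\Lambda^{-2}\lesssim b(\xi_d)$, it follows that
$$
\|\mathfrak m\widehat u\|\lesssim A\,(\|b\|_{L^\infty(\R)}+\|b\|_{L^2(\R)}).
$$
Put $n=1+|\xi_d|$. For $\Lambda^{5/4}u$, $D_ru$, $D_r\nabla u$ and $\nabla(u^\eps-u)$ take, respectively,
$$
b=n^{-3/4},\qquad r\wedge n^{-2},\qquad r^{1/2}\wedge n^{-1},\qquad\eps\wedge n^{-1}.
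$$
The bound for $\|D_ru\|_\circ$ follows from the two before it. Finally, $b=n^{\theta/2-1}$ bounds $\nabla u$ in $L^2_{t,x'}H^{\theta/2}_{x_d}$. The embedding $H^{\theta/2}(\R)\subset L^{2/(1-\theta)}(\R)$ and H\"older's inequality give the last estimate.
\end{proof}

All terms containing a time derivative will be handled by the following form of Young's inequality. It is used on $\R^{1+d}$ and on $\Gamma$.

\begin{lem}\label{young}
Let $a\in L^{q'}$. Suppose that $q\in\{1,2\}$ and $G,\partial_tG\in L^q$, or that $q=\infty$ and $G=\ph$. Then
$$
\Big|\int a\,\partial_tG\Big|\lesssim\int_0^\infty\Big(\int|D_ra|\,\big(|T_rD_rG|+|T_{-r}D_rG|\big)\Big)\frac{dr}{r^2}.
$$
\end{lem}
\begin{proof}
Let $S_r=(T_r-T_{-r})/2r$. In $L^q$, $S_rG$ tends to $\partial_tG$ as $r\to0$ and to $0$ as $r\to\infty$. Thus $\int_0^\infty(S_r-S_{2r})G\,\frac{dr}r=(\log2)\,\partial_tG$. Now use $4r(S_r-S_{2r})=D_r^*(T_r-T_{-r})D_r$.
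\end{proof}

Next we compare $(\ph,u)$ with a second pair $(\wt\ph,\wt u)$ in three situations:
\begin{itemize}
\item[(a)] $(\wt\ph,\wt u)=(T_h\ph,T_hu)$ with $0<h\le1$;
\item[(b)] $\wt\ph=\ph$, $\wt u=0$ and $h=1$;
\item[(c)] $\wt\ph\in{\cal C}(M,K)$ is smooth, $|\wt\ph-\ph|\le2K$, $\wt u$ has the same data as $u$, and $h=1$.
\end{itemize}
In (c), $A$ denotes the larger of the two values. We may assume $A>0$. Put $\omega=K^{1/4}+B/A$ in (a) and (b), and $\omega=K^{1/4}$ in (c). Always $\omega\le2$.

\begin{lem}\label{gain}
In each case $w=\wt u-u$ satisfies $\|w\|+\|\nabla w\|\lesssim\omega^{1/8}A\,h^{1/4+\kappa/8}$.
\end{lem}
\begin{proof}
By Lemma \ref{fourier},
$$
\|w\|\lesssim Ah^{3/4},\quad\|\nabla w\|\lesssim Ah^{1/4},\quad\|w\|_\circ\lesssim Ah^{1/2},\quad\|D_rw\|_\circ\lesssim A(r\wedge h)^{1/2}.
$$
The function $\eta=\wt\rho-\rho$ vanishes outside a set of thickness $2Kh^\gamma$. Test both equations (\ref{weighted}) with $w$ and subtract:
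$$
\int\rho\big(w^2+\tfrac12|\nabla w|^2\big)=\tfrac12\int\rho\,\partial_t(w^2)+\int\eta w\,\partial_t\wt u-\int\eta\big(\wt uw+\tfrac12\nabla\wt u\cdot\nabla w\big)+(\wt L-L)(w).
$$
Call the four terms on the right $I_1,\dots,I_4$. Lemma \ref{young} gives
$$
|I_1|\lesssim\int_0^\infty Kr^\gamma\|D_rw\|_\circ\|w\|_\circ\frac{dr}{r^2}\lesssim KA^2h^\gamma .
$$
We have $\|\eta w\|\lesssim K^{1/2}h^{\gamma/2}Ah^{1/2}$, and for $r\le h$
$$
\|D_r(\eta w)\|\lesssim K^{1/2}\big(r^{\gamma/2}\|w\|_\circ+h^{\gamma/2}\|D_rw\|_\circ\big)\lesssim K^{1/2}r^{\gamma/2}Ah^{1/2}.
$$
By Lemma \ref{young} again,
$$
|I_2|\lesssim K^{1/2}A^2h^{1/2}\int_0^\infty(r\wedge h)^{\gamma/2}r^{3/4}\frac{dr}{r^2}\lesssim K^{1/2}A^2h^{1/4+\gamma/2}.
$$
Both integrals converge at $0$ because $\gamma>\frac12$. The last estimate of Lemma \ref{fourier} and $\|\wt u\|_\circ\lesssim A$ give $|I_3|\lesssim(Kh^\gamma)^{\theta/2}A^2h^{1/4}$.

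For $I_4$ we use the second expression for $L$. In case (a),
$$
|I_4|\lesssim B\|w\|+\|D_h(\I_{\{Y>0\}}F)\|\,\|\nabla w\|\lesssim AB\,h^{1/4+\gamma/2},
$$
since $\|D_hF\|\lesssim Bh^{1/2}$ and $\|F\|_\circ\lesssim B$. In case (b), $|I_4|\lesssim AB$. In case (c), $|I_4|\lesssim K^{1/2}(B\|w\|_\circ+\|F\|_\circ\|\nabla w\|)\lesssim K^{1/2}A^2$. Altogether,
$$
\int_{Y>0}|\nabla w|^2\lesssim\omega A^2h^{1/2+\kappa}.
$$
Consequently $\|w\|_\Gamma^2\le2\|w\|\,\|\I_{\{Y>0\}}\partial_dw\|\lesssim\omega^{1/2}A^2h^{1+\kappa/2}$. Exchanging the roles of the two pairs gives the same bound on $\wt\Gamma$. Finally, test both equations (\ref{free}) with $w$. Since $\int w\,\partial_tw=0$,
$$
\|w\|^2+\tfrac12\|\nabla w\|^2\le\|\wt f-f\|\,\|w\|+A\big(\|w\|_\Gamma+\|w\|_{\wt\Gamma}\big)\lesssim\omega^{1/4}A^2h^{1/2+\kappa/4}.
$$
\end{proof}

\begin{prop}\label{apriori}
If $K_0$ is small enough, every $u\in\D$ satisfies $A\lesssim B$. Moreover, for $\eps>0$ and $0<h\le1$,
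\begin{equation}\label{slab}
\int_{|Y|<\eps}|\nabla u|^2\lesssim\eps B^2,\qquad\|D_h(u|_\Gamma)\|_\Gamma\lesssim Bh^{1/2}.
\end{equation}
\end{prop}
\begin{proof}
Let $\omega=K^{1/4}+B/A$, $a\in\{1,\rho\}$ and $y\in\R$. Case (a) of Lemma \ref{gain} and the last estimate of Lemma \ref{fourier} for $r\le1$, and case (b) for $r>1$, give
$$
\|D_r(a\,\partial_du^y)\|\lesssim\omega^{1/8}A\,(r\wedge1)^{1/4+\kappa/8}.
$$
By Lemma \ref{young} and $\|D_ru\|\lesssim Ar^{3/4}$ we get, uniformly in $y$,
\begin{equation}\label{critical}
\Big|\int a\,\partial_tu\,\partial_du^y\Big|\lesssim\omega^{1/8}A^2 .
\end{equation}
Let $J_\eps=\int_{0<Y<\eps}|\nabla u|^2$ and $v=u^\eps-u=\int_0^\eps\partial_du^y\,dy$. A translation shows that $\int\rho(|\nabla u^\eps|^2-|\nabla u|^2)=-2\beta J_\eps$. Hence $-\int\rho\nabla u\cdot\nabla v\ge\beta J_\eps$, and (\ref{weighted}) yields
$$
\tfrac\beta2J_\eps\le\int\rho(u-\partial_tu-f)v+\beta\int_\Gamma vN\cdot F\lesssim\eps\,\omega^{1/8}A^2+B(\eps J_\eps)^{1/2}.
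$$
Here we used (\ref{critical}) and $\|v\|\le\eps\|\nabla u\|\lesssim\eps\,\omega^{1/8}A$. Therefore
\begin{equation}\label{upperslab}
J_\eps\lesssim\eps\,\omega^{1/8}A^2 .
\end{equation}
Letting $\eps\to0$, we see that the upper trace $g$ of $\partial_du$ satisfies $\|g\|_\Gamma^2\lesssim\omega^{1/8}A^2$.

Now test (\ref{free}) with $v=(u^\eps-u^{-\eps})/2\eps$. Then $\int uv=\int\nabla u\cdot\nabla v=0$. Since $u$ is continuous, $\nabla u$ jumps by $jN/|N|^2$ across $\Gamma$, so $v|_\Gamma\to g-j/(2|N|^2)$. In the limit,
$$
\int_\Gamma\frac{j^2}{|N|^2}=2\int_\Gamma jg-4\int(f+\partial_tu)\,\partial_du .
$$
By (\ref{critical}) this gives $\|j\|_\Gamma\lesssim\omega^{1/16}A$. Also $B\le\omega A$, so $A\lesssim\omega^{1/16}A$. Thus $K^{1/4}+B/A\ge c$ for some $c=c(d,\beta,\gamma,M)>0$. If $K_0^{1/4}\le c/2$, then $A\lesssim B$.

The first bound in (\ref{slab}) follows from (\ref{upperslab}) and $\|\nabla(u^\eps-u)\|^2\lesssim\eps A^2$. For the second, note that
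$$
\|D_h(u|_\Gamma)\|_\Gamma\le\|D_hu\|_\circ+h^{\gamma/2}\|\I_{\{|Y|\le h^\gamma\}}\partial_du\| .
$$
\end{proof}

By (C3), the map from data to solution extends continuously to a linear operator $G_\ph$ on all $(f,F)$ with $B<\infty$. It reproduces every $u\in\D$ from its data, and $\|\Lambda^{5/4}G_\ph(f,F)\|\lesssim B$. Case (c) of Lemma \ref{gain} becomes
\begin{equation}\label{stab}
\|G_\ph(f,F)-G_{\wt\ph}(f,F)\|\lesssim K^{1/32}B\qquad\mbox{if }|\ph-\wt\ph|\le2K .
\end{equation}

\subsubsection{H\"older continuity up to the interface}
Let $Q_r(t,x)=(t-r^2,t+r^2)\times B(x,r)$. H\"older seminorms $[\,\cdot\,]_\alpha$ refer to the parabolic distance $|t|^{1/2}\vee|x|$. There is $c=c(M)>0$ such that, for $y\in E$ and $r\le1$,
\begin{equation}\label{cork}
Q_r(y)\cap E\ \supset\ y+\{|t|<c^2r^2,\ |x'|<cr,\ r/4<x_d<r/2\}.
\end{equation}

\begin{prop}\label{holder}
If $K_0$ is small enough, there is $\alpha>0$ with the following property. If $y\in E$, $r\le1$ and $u$ is $\ph$-caloric in $Q_r=Q_r(y)$, then
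\begin{equation}\label{mean}
\sup_{Q_{r/2}\cap E}|u|+r^\alpha[u]_{\alpha,Q_{r/2}\cap E}\lesssim r^{-d-2}\int_{Q_r\cap E}|u| .
\end{equation}
If $r=1$ and $\psi\in C^1_c(Q_{1/4})$, then for all $h>0$
\begin{equation}\label{trace}
\int_\Gamma\big|D_h\big((\psi u)|_\Gamma\big)\big|\lesssim\|\psi\|_{C^1}(h\wedge1)^{1/2}\int_{Q_1\cap E}|u| .
\end{equation}
\end{prop}
\begin{proof}
Suppose first that $y=0$ and that $u$ is $\ph$-caloric near $\overline{Q_1}$. Freeze $\ph$ outside $[-\frac32,\frac32]$ so that it differs from $\wt\ph:=\ph(0,\cdot)$ by at most $2K$. Put $U=\|u\|_{L^2(Q_1\cap E)}$.

{\it Step 1: localization.} Let $r_n=1-2^{-n-1}$, and let $\chi_n$ be standard cutoffs, equal to $1$ on $Q_{r_n}$ and supported in $Q_{r_{n+1}}$. Define $u_n\in\D$ by $u_n=\chi_ne^tu$ on $E$. If $\beta=1$, continue it below $\Gamma$ by solving the Dirichlet problem for $1-\partial_t-\frac12\Delta$. Its data are
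$$
f_n=-\I_E\big[(\partial_t\chi_n+\tfrac12\Delta\chi_n)u_{n+1}+\nabla\chi_n\cdot\nabla u_{n+1}\big],\qquad F_n=u_{n+1}\nabla\chi_n .
$$
By Proposition \ref{apriori}, Lemma \ref{fourier} and interpolation,
$$
B_n\lesssim4^n\|\Lambda u_{n+1}\|\lesssim4^nB_{n+1}^{4/5}\|u_{n+1}\|^{1/5}.
$$
We have $\|\I_Eu_n\|\lesssim U\wedge B_n$ and $\|u_n\|_\Gamma^2\lesssim UB_n$. Testing (\ref{free}) with $u_n$ therefore gives $\|u_n\|^2\lesssim B_n^{3/2}U^{1/2}$. Hence
$$
B_n\lesssim4^nB_{n+1}^{19/20}U^{1/20}.
$$
As $u$ is piecewise smooth, $B_n$ grows at most exponentially. Iterating, we obtain $B_0\lesssim U$.

{\it Step 2: comparison with the frozen interface.} The data $(f_0,F_0)$ vanish in $Q_{1/2}$. So $v=e^{-t}G_{\wt\ph}(f_0,F_0)$ is a weak solution there for the interface $\wt\ph$. By (C2) there is a number $c$ with $|c|\lesssim U$ such that $|v-c|\lesssim r^{\alpha_0}U$ on $Q_r\cap\wt E$ for $r\le\frac14$. By (\ref{stab}), $\|u-v\|_{L^2(Q_{1/2}\cap E)}\lesssim K^{1/32}U$. The set $E\setminus\wt E$ has thickness at most $2K$, and $\|u_0\|_\circ\lesssim U$. So this set contributes $O(KU^2)$ to $\int_{Q_r\cap E}|u-c|^2$.

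Put $\Phi(r)^2=\inf_c\,r^{-d-2}\int_{Q_r\cap E}|u-c|^2$. Since constants are $\ph$-caloric, we have shown that
$$
\Phi(r)\lesssim\big(r^{\alpha_0}+K^{1/32}r^{-(d+2)/2}\big)\Phi(1),\qquad r\le\tfrac14 .
$$
Let $\alpha=\alpha_0/2$. Choose first $r_*$ and then $K_0$ so that $\Phi(r_*)\le r_*^\alpha\Phi(1)$. By (\ref{scale}) this inequality can be iterated, around any point of $E$. Campanato's criterion, which applies because of (\ref{cork}), gives (\ref{mean}) with the $L^2$ mean on the right. The usual absorption argument on nested cylinders replaces it by the $L^1$ mean.

For (\ref{trace}), apply Step 1 in $Q_{1/2}$, use the second bound of (\ref{slab}) for $u_0$, and estimate $U$ by (\ref{mean}). The increments of $(\psi e^{-t})|_\Gamma$ are $O(\|\psi\|_{C^1}h^\gamma)$ for $h\le1$. For $h$ bounded away from $0$, (\ref{trace}) follows from (\ref{mean}) alone.
\end{proof}

\subsubsection{Almost invariance of $\rho\,dx$ and the Gaussian bounds}
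\begin{prop}\label{mass}
If $K_0$ is small enough, then for $(t,z)\in E$ and $0<t-s\le\frac32$,
$$
\Big|\int k(s,x;t,z)\rho(s,x)\,dx-1\Big|\le CK(t-s)^{\gamma-1/2}\le\tfrac12,\qquad C=C(d,\beta,\gamma,M).
$$
\end{prop}
\begin{proof}
Let $u=k(\cdot,\cdot\,;t,z)$ and $\mu(s)=\int u(s,x)\rho(s,x)dx$. The function $u(s,\cdot)$ depends only on the interface during $[s,t]$, so we may freeze $\ph$ and assume $\partial_s\ph=0$ for $s\le t-2$. Integrating the equation for $u$ in flat coordinates, which the decay in (C1) permits, we find
$$
\mu(s_2)-\mu(s_1)=-2\beta\int_\Gamma a\,\partial_s\ph,\qquad a=\I_{[s_1,s_2]}\,u|_\Gamma .
$$
In particular $\mu$ is constant for $s\le t-2$, and $S=\sup_{s<t}\mu(s)$ is finite by (C1).

Let $t-2\le s_1<s_2\le t-1$. Cover the corresponding part of $\Gamma$ by cylinders $Q_{1/8}(y_i)$ centred on it, such that the $Q_1(y_i)$ have bounded overlap. Then $\sum_i\int_{Q_1(y_i)\cap E}u\lesssim S$. Apply (\ref{trace}) with a partition of unity, and use (\ref{mean}) for the jumps at $s_1$ and $s_2$. This gives $\int_\Gamma|D_ha|\lesssim S(h\wedge1)^{1/2}$. By Lemma \ref{young},
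$$
|\mu(s_2)-\mu(s_1)|\lesssim KS\int_0^\infty(h\wedge1)^{1/2}h^{\gamma-2}\,dh\lesssim KS .
$$
By (\ref{scale}), the oscillation of $\mu$ on $[t-2r^2,t-r^2]$ is therefore $\lesssim KSr^{2\gamma-1}$ for $r\le1$. Sum over $r^2=2^{-n}$ and use $\mu(t-)=1$. We get $|\mu(s)-1|\lesssim KS(t-s)^{\gamma-1/2}$ for $t-s\le2$. Hence $S\le1+CKS$, and so $S\le2$ for small $K_0$.
\end{proof}

\begin{prop}\label{kernel}
If $K_0$ is small enough, (\ref{gauss}) holds with $C=C(d,\beta,\gamma,M,T)$. For $0<T_0<T$, the function $k$ is H\"older continuous on $\{T_0\le t-s\le T\}$, with exponent and norm depending only on $d,\beta,\gamma,M,T_0,T$.
\end{prop}
\begin{proof}
By the Chapman-Kolmogorov equation it suffices to prove (\ref{gauss}) for $t-s\le1$.

{\it Upper bound.} Let $R=(|t-s|^{1/2}\vee|x-z|)\wedge1$. The function $k(\cdot,\cdot\,;t,z)$ is $\ph$-caloric in $Q_{R/2}(s,x)$. So (\ref{mean}) and Proposition \ref{mass} give
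\begin{equation}\label{poly}
k(s,x;t,z)\lesssim R^{-d}.
\end{equation}
For $r\le1$, the function $P_{\cdot,t}\I_{B(x,r)^c}$ is $\ph$-caloric in $Q_r(s,x)$ and bounded by $1$. If $t-s<r^2/4$, it vanishes at the point $(t,x+K(t-s)^\gamma e_d)\in E$. By (\ref{mean}),
$$
\PP_{s,x}(|X_t-x|\ge r)\lesssim\big((t-s)/r^2\big)^{\alpha/2}.
$$
By the strong Markov property, the time $\zeta$ needed for a displacement $2r$ then exceeds $cr^2$ with probability at least $\frac12$. Hence $\EE\,e^{-\zeta/r^2}\le e^{-c'}$ from every starting point. A displacement $l$ requires $\lfloor l/2r\rfloor$ successive displacements of size $2r$. Choosing $r=C(t-s)/l$ with $C$ large, we obtain
$$
\PP_{s,x}\Big(\sup_{[s,t]}|X-x|\ge l\Big)\le e^{(t-s)/r^2-c'\lfloor l/2r\rfloor}\lesssim e^{-cl^2/(t-s)}
$$
for $l\ge C\sqrt{t-s}$. The final bound is trivial for smaller $l$.

Now let $|x-z|\ge\sqrt{t-s}$, and stop the martingale $k(r,X_r;t,z)$, $s\le r<t$, when $X$ leaves $B(x,|x-z|/2)$. By (\ref{poly}) the stopped martingale is $\lesssim(t-s)^{-d/2}$, and it tends to $0$ as $r\uparrow t$ if no exit occurs. This proves the upper bound.

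{\it Lower bound.} We first show that $k(0,x;1,z)\gtrsim1$ for $|x-z|\le1$. Freeze $\ph$ as in Proposition \ref{holder} and put $\wt\ph=\ph(0,\cdot)$. By Proposition \ref{mass} and the upper bound, there are $R_0\lesssim1$ and, for small $K_0$, a function $f\in C_c^\infty$ with
$$
0\le f\le k(\cdot,\cdot\,;1,z),\quad\int\rho f\ge\tfrac1{10},\quad\operatorname{supp}f\subset\big((\tfrac13,\tfrac23)\times B(z,R_0)\big)\cap E\cap\{|Y|>K\}.
$$
On this support $\wt\rho=\rho$, and $f\lesssim1$. Let $u=G_\ph(f,0)$ and $\wt u=G_{\wt\ph}(f,0)$. By (\ref{resolvent}) we have $u(0,x)\le k(0,x;1,z)$, and by (C2) we have $\wt u(0,x)\ge c_0\gtrsim1$. The functions $e^{-t}u$ and $e^{-t}\wt u$ are caloric for their respective interfaces in $Q_{1/2}(0,x)$, and both are $\lesssim1$ there. Average over the box in (\ref{cork}), which lies in $E\cap\wt E$. Then (\ref{mean}) and (\ref{stab}) give
$$
|u(0,x)-\wt u(0,x)|\lesssim r^\alpha+K^{1/32}r^{-(d+2)/2},\qquad r\le\tfrac14 .
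$$
Choosing $r$ and then $K_0$ small makes the difference at most $c_0/2$.

By scaling, $k\gtrsim(t-s)^{-d/2}$ whenever $|x-z|\le\sqrt{t-s}\le1$. For general $x,z$, divide the segment from $(s,x)$ to $(t,z)$ in flat coordinates into $n$ equal parts, and put $h=(t-s)/n$. The division points lie in $E$. Consecutive ones are at spatial distance at most $C|x-z|/n+2Kh^\gamma$. This is at most $\sqrt h/3$ for small $K_0$ and a suitable $n\lesssim1+|x-z|^2/(t-s)$. The balls of radius $\sqrt h/3$ around these points have $\rho$-measure $\gtrsim h^{d/2}$. Chaining through them gives the lower bound.

{\it H\"older continuity.} In $(s,x)$ it follows from (\ref{mean}). In $(t,z)$ we adapt the oscillation argument of Fabes and Stroock \cite{FS}. Let $v=k(s_0,x_0;\cdot,\cdot)$, $(t_0,z_0)\in E$ and $r_0^2=\frac12((t_0-s_0)\wedge1)$. Put
$$
O_r=E\cap\{t_0-(r\wedge r_0)^2\le t\le t_0,\ |z-z_0|\le r\}.
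$$
Let $o(r)$ be the oscillation of $v$ on $O_r$, and let $V$ be the supremum of $v$ on $O_\infty$. Take $l\ge2$, $r\le r_0/l$ and $s=t_0-2r^2$. For $(t,z)\in O_r$,
$$
v(t,z)=\int v(s,x)\,\pi_{t,z}(dx),\qquad\pi_{t,z}(dx)=k(s,x;t,z)\rho(s,x)\,dx .
$$
By Proposition \ref{mass}, these measures have mass $1+O(r^{2\gamma-1})$. By (\ref{gauss}), they have Gaussian tails and dominate one common measure of mass $c\gtrsim1$ on $B(z_0,2r)$. Subtracting $\inf_{O_{lr}}v$ and comparing two points of $O_r$, we get
$$
o(r)\le(1-c)\,o(lr)+C\sum_{i\ge1}e^{-l^{2i}/C}o(l^{i+1}r)+CVr^{2\gamma-1}.
$$
Choose $l$ large, and then $\alpha'\in(0,2\gamma-1)$ small, so that
$$
(1-c)l^{\alpha'}+C\sum_{i\ge1}e^{-l^{2i}/C}l^{(i+1)\alpha'}<1 .
$$
Induction over $r=r_0l^{-n}$ gives $o(r)\lesssim V(r/r_0)^{\alpha'}$.
\end{proof}

\subsection{The process on a Lipschitz interface: proof of Theorem \ref{main}}\label{limit}
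\subsubsection{Construction of the process and identification of the local time}\label{ident}
Now let $\ph\in{\cal C}(M,K)$ be arbitrary, with $K\le K_0$. Call $k$ a {\it kernel for $\ph$} if it obeys the estimates of Proposition \ref{kernel}, $k\rho\,dz$ is a conservative transition function, and (\ref{forward}) holds.

Suppose that $\ph_n\to\ph$ locally uniformly in ${\cal C}(M,K)$ and that $k_n$ is a kernel for $\ph_n$. In flat coordinates, a subsequence of $(k_n)$ converges locally uniformly. The Gaussian bounds allow passage to the limit in all the defining properties. In the last term of (\ref{forward}) we use that $N_n\to N$ weakly$^*$ in $L^\infty$, while $k_n|_{\Gamma_n}$ converges locally uniformly, and that
\begin{equation}\label{slice}
\int_{\R^{d-1}}\sup_{z_d}k_n(s,x;r,z',z_d)\,dz'\le C(r-s)^{-1/2}.
\end{equation}
So the limit is a kernel for $\ph$. Taking the $\ph_n$ smooth, we see that a kernel exists.

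Let $k$ be any kernel for $\ph$. By (\ref{gauss}) and Kolmogorov's criterion it defines a continuous Markov process $X$ from every point of $E$. The process is strong Feller and strong Markov, since $k$ is continuous. We show that it solves (\ref{sde}).

The two values of $\rho$ have mean $1$. So the H\"older continuity of $k$, (\ref{gauss}) and (\ref{slice}) imply
\begin{equation}\label{char}
c_\eps(s,x;t):=\EE_{s,x}\ell^\eps_t\longrightarrow\int_{\Gamma\cap((s,t)\times\R^d)}k(s,x;\cdot),
\end{equation}
uniformly for $(s,x)\in E$ and $0\le t-s\le T$. We conclude by the standard argument for additive functionals. Put $Z=\ell^\eps-\ell^{\eps'}$ and $\eta=\sup|c_\eps-c_{\eps'}|$. Then $|\EE[Z_t-Z_r\,|\,\F_r]|\le\eta$, and hence
$$
\EE Z_t^2=2\,\EE\int_s^t(Z_t-Z_r)\,dZ_r\le2\eta\,\EE(\ell^\eps_t+\ell^{\eps'}_t)\longrightarrow0 .
$$
Doob's inequality for $\EE[Z_t\,|\,\F_r]$ shows that $\sup_{r\le t}|Z_r|\to0$ in $L^2$. Thus $\ell^\eps$ converges in $L^2$, locally uniformly in time, to a continuous increasing adapted process $\ell$. It grows only when $(t,X_t)\in\Gamma$. As in (\ref{char}),
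$$
\EE\Big[\int_a^th(r,X'_r)\,d\ell_r\,\Big|\,\F_a\Big]=\int_{\Gamma\cap((a,t)\times\R^d)}h\,k(a,X_a;\cdot)
$$
for bounded continuous $h$, and therefore for bounded Borel $h$. Together with (\ref{forward}), this says that
$$
\psi(X_t)-\int_s^t\tfrac12\Delta\psi(X_r)\,dr-\beta\int_s^tN(r,X_r')\cdot\nabla\psi(X_r)\,d\ell_r
$$
is a martingale for every $\psi\in C_c^\infty(\R^d)$. Taking $\psi$ locally equal to $x_i$ and to $x_ix_l$, we see from L\'evy's theorem that $X-x-\beta\int N\,d\ell$ is a Brownian motion. This proves existence in (i), and (ii).

\subsubsection{Uniqueness in law and continuous dependence on the interface}
We first construct test functions. Take smooth $\ph_n\to\ph$ with $N_n\to N$ a.e.\ and $k_n\to k$. Fix $f\in C_c^\infty(\R^{1+d})$, and let $u_n=G_{\ph_n}(f,0)$, with jumps $j_n$. By Proposition \ref{apriori}, a subsequence of $(u_n,\nabla u_n,j_n)$ converges weakly in $L^2$ to some $(u,\nabla u,j)$. The limit satisfies (\ref{free}) in the sense of distributions, as well as the first bound of (\ref{slab}). On $E$ it is given by (\ref{resolvent}), so it is bounded and continuous there. Put
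$$
q_\eps(t,x')=\frac1{2\eps}\int_{-\eps}^\eps N(t,x')\cdot\nabla u(t,x',\ph(t,x')+y)\,dy .
$$

\begin{lem}\label{flux}
As $\eps\to0$, $\beta q_\eps\to-j/2$ weakly in $L^2(\Gamma)$.
\end{lem}
\begin{proof}
By (\ref{slab}), $q_\eps$ is bounded in $L^2$. So it suffices to test against $\psi\in C_c^\infty(\R\times\R^{d-1})$. Suppose first that $\ph$ is smooth, and let $\eps\le1$. Subtract (\ref{free}) from (\ref{weighted}), with $v=\psi(t,x')(1-|Y|/\eps)^+$. This gives
$$
\int_\Gamma\psi\big(\beta q_\eps+\tfrac12j\big)=-\beta\int a\,\partial_tu+O(\eps^{1/2}),\qquad a=v\sgn Y .
$$
The function $y\mapsto\sgn(y)(1-|y|/\eps)^+$ is bounded by $1$ and has total variation $4$. Hence $\|D_ra\|\le C_\psi(\eps^{1/2}\wedge r^{\gamma/2})$. By Lemmas \ref{fourier} and \ref{young},
$$
\Big|\int_\Gamma\psi\big(\beta q_\eps+\tfrac12j\big)\Big|\le C_{\psi,f}\Big(\eps^{1/2}+\int_0^\infty(\eps^{1/2}\wedge r^{\gamma/2})\,r^{-5/4}\,dr\Big).
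$$
The right side tends to $0$ with $\eps$, and the constant is the same for all $\ph_n$. For fixed $\eps$ the left side passes to the limit $n\to\infty$.
\end{proof}

Let $(X,\ell)$ be any solution with bounded densities $m$. We allow a random initial value at time $s$. Put
$$
m_\eps(t,x')=\frac1{2\eps}\int_{-\eps}^\eps m(t,x',\ph(t,x')+y)\,dy .
$$
By (\ref{lt}), for continuous $h$ with compact support in $(s,\infty)\times\R^{d-1}$,
$$
\int_\Gamma hm_\eps=\EE\int h(t,X'_t)\,d\ell^\eps_t\longrightarrow\EE\int h(t,X'_t)\,d\ell_t .
$$
On compact time intervals in $(s,\infty)$, the $m_\eps$ are bounded in $L^1\cap L^\infty$. So they converge there weakly in $L^2$ to a function $\nu$, and $\EE\int h\,d\ell=\int_\Gamma h\nu$ for all bounded Borel $h$ supported in such an interval. It\^o's formula gives
\begin{equation}\label{ito}
\int m\,(\partial_t+\tfrac12\Delta)\Psi+\beta\int_\Gamma\nu\,N\cdot\nabla\Psi=0,\qquad\Psi\in C_c^\infty((s,\infty)\times\R^d).
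\end{equation}
Both $m$ and $\nu$ are square integrable locally in time, and $\|\nabla\Psi\|_\Gamma\le\|\nabla\Psi\|_\circ$. So (\ref{ito}) extends to all $\Psi$ with compact time support in $(s,\infty)$ and $\Psi,\partial_t\Psi,\nabla^2\Psi\in L^2$.

Let $\bar u_\eps=\frac1{2\eps}\int_{-\eps}^\eps u^y\,dy$, and define $\bar f_\eps$ in the same way. By (\ref{free}),
$$
(1-\partial_t-\tfrac12\Delta)\bar u_\eps=\bar f_\eps-\frac j{4\eps}\,\I_{\{|Y|<\eps\}}\in L^2 .
$$
Thus $\partial_t\bar u_\eps,\nabla^2\bar u_\eps\in L^2$, and $N\cdot\nabla\bar u_\eps=q_\eps$ on $\Gamma$. Insert $\Psi=\chi(t)e^{-t}\bar u_\eps$, with $\chi\in C_c^\infty(s,\infty)$, into (\ref{ito}):
$$
\int me^{-t}(\chi'\bar u_\eps-\chi\bar f_\eps)+\int_\Gamma\chi e^{-t}\big(\tfrac12jm_\eps+\beta\nu q_\eps\big)=0 .
$$
By Lemma \ref{flux} and the weak convergence $m_\eps\to\nu$, the second integral tends to $0$. It follows that $\frac d{dt}\big(e^{-t}\EE u(t,X_t)\big)=-e^{-t}\EE f(t,X_t)$ on $(s,\infty)$. As $u$ is bounded and continuous on $E$,
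$$
\EE\,u(s,X_s)=\int_s^\infty e^{-(t-s)}\,\EE f(t,X_t)\,dt .
$$
Since $f$ is arbitrary and $X$ is continuous, comparison with (\ref{resolvent}) shows that $X_t$ has law $\EE\,P_{s,t}(X_s,\cdot)$ for every $t>s$.

If $a\ge s$ and $H\in\F_a$ has positive probability, then $(X_t)_{t\ge a}$ is again a solution with bounded densities under $\PP(\cdot\,|\,H)$. Hence $X$ is Markov with transition function $P_{s,t}$. This completes the proof of (i).

In particular, the kernel for $\ph$ is unique. In the situation of (iii), the compactness argument of section \ref{ident} therefore gives $k_n\to k$ along the whole sequence. So the finite dimensional distributions converge, and (\ref{gauss}) gives tightness. Theorem \ref{main} is proved.\hfill$\Box$

\subsection{Strong solutions in dimension one and the skew reflected CIR process}
In dimension one no assumption on densities is needed. In this section local times are only required to exist as limits in probability and to be continuous.

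\begin{prop}\label{one}
Let $d=1$, $|\beta|\le1$ and $\ph\in{\cal C}(0,K)$, and let $b_0$ be bounded and Lipschitz. Then
$$
dX_t=dW_t+b_0(X_t)\,dt+\beta\,d\ell_t,\qquad(t,X_t)\in E,
$$
has a strong solution from every point of $E$, and pathwise uniqueness holds.
\end{prop}
\begin{proof}
Weak existence follows from Theorem \ref{main} and Girsanov's theorem. By the Yamada-Watanabe theorem, in the general form of \cite{K}, it remains to prove pathwise uniqueness. As before, assume $\beta>0$ and $K\le1$. Let $X,\wt X$ be two solutions with the same $W$ and the same value at time $0$. If $\beta=1$, then $(X-\wt X)\,d(\ell-\wt\ell)\le0$, and Gronwall's lemma applies. Let $\beta<1$. We remove the local time by a single layer potential and then use Le Gall's method \cite{LG}.

Let $g_r$ be the centred Gaussian density of variance $r$. For $T\le1$ and $j\in C[0,T]$ put
$$
Sj(t,x)=\int_t^Tg_{r-t}(x-\ph(r))j(r)\,dr,\qquad{\cal K}j(t)=\int_t^Tg'_{r-t}(\ph(t)-\ph(r))j(r)\,dr .
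$$
We have $|g'_{r-t}(x-\ph(r))-g'_{r-t}(Y)|\lesssim(r-t)^{\gamma-3/2}$, where $Y=x-\ph(t)$, and $\int_0^\infty|g_r'(Y)|\,dr=1$ for $Y\ne0$. Hence
$$
\|{\cal K}\|\lesssim T^{\gamma-1/2},\qquad|\partial_xSj|\le(1+CT^{\gamma-1/2})\|j\|_\infty,\qquad\partial_xSj(t,\ph(t)\pm)={\cal K}j(t)\mp j(t).
$$
Let $Z=W+V$ with $V$ continuous, adapted and of finite variation. Apply It\^o's formula to the convolution in $x$ of $S1$ with a smooth $h\ge0$ of compact support. For stopping times $\tau\le T$ this gives
\begin{equation}\label{occ}
\EE\int_0^\tau h(Z_t-\ph(t))\,dt\lesssim\|h\|_{L^1}\Big(1+\EE\int_0^\tau|dV|\Big),
\end{equation}
and the bound extends to Borel $h\ge0$.

Take $T$ small, solve $j=\beta(1+{\cal K}j)$, and put $u=x+Sj$. Since $\beta<1$, we have $c\le\partial_xu\le2$ for some $c>0$. The average $\bar u_\eps$ of $u$ over $(x-\eps,x+\eps)$ satisfies $(\partial_t+\frac12\partial_{xx})\bar u_\eps=-\frac j{2\eps}\I_{\{|Y|<\eps\}}$, and $\partial_x\bar u_\eps$ is bounded and continuous. By (\ref{occ}), $X$ spends no time on the curves $Y=0$ and $Y=\pm\eps$. So It\^o's formula holds for $\bar u_\eps$, by mollification. As $\eps\to0$, the terms $\beta\,\partial_x\bar u_\eps\,d\ell-j\,d\ell^\eps$ converge to $(\beta(1+{\cal K}j)-j)\,d\ell=0$. Thus $U_t=u(t,X_t)$ satisfies
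\begin{equation}\label{zvonkin}
dU_t=\partial_xu(t,X_t)\,\big(dW_t+b_0(X_t)\,dt\big),
\end{equation}
and likewise $\wt U_t=u(t,\wt X_t)$. Written in terms of $U$, this is a one dimensional It\^o equation with bounded measurable coefficients and a diffusion coefficient bounded away from $0$. Such an equation is unique in law \cite[Exercise 7.3.3]{SV}.

Next we estimate the increments of $\partial_xu$. The kernel of ${\cal K}$ is $O((r-t)^{\gamma-3/2})$. If $t$ changes by $h<(r-t)/2$, the kernel changes by $O(h^\gamma(r-t)^{-3/2})$. So ${\cal K}j$, and with it $j$, is H\"older continuous of order $\gamma-\frac12$. It follows that
$$
\big|g''_r(x-\ph(t+r))\,j(t+r)-g_r''(Y)\,j(t)\big|\lesssim r^{\gamma-2}e^{-cY^2/r}.
$$
Since $\int_0^{T-t}g_r''(Y)\,dr=2g_{T-t}(Y)$ for $Y\ne0$, we get $|\partial_{xx}u|\le C(1+|Y|^{2\gamma-2})$ off $\Gamma$ for $t\le T/2$. With $H(y)=y+\sgn(y)(1+|y|^{2\gamma-1})$ and $\wt Y=\wt x-\ph(t)$, this yields
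$$
|\partial_xu(t,x)-\partial_xu(t,\wt x)|^2\le C|H(Y)-H(\wt Y)|,\qquad Y,\wt Y\ne0 .
$$
Let $\tau\le T/2$ be a stopping time up to which $X,\wt X,\ell,\wt\ell$ are bounded, and let $H_n$ be mollifications of $H$. By Fatou's lemma and (\ref{occ}),
$$
\EE\int_0^\tau\I_{\{U\ne\wt U\}}\frac{d\langle U-\wt U\rangle}{|U-\wt U|}\le C\liminf_n\int_0^1\EE\int_0^\tau H_n'\big(aX_t+(1-a)\wt X_t-\ph(t)\big)\,dt\,da<\infty .
$$
By the occupation time formula, $U-\wt U$ has no local time at $0$. By Tanaka's formula, $U\vee\wt U$ then solves the same equation (\ref{zvonkin}). It has the same law as $U$ and $\wt U$, so $U=\wt U$ on $[0,T/2]$. The length $T$ does not depend on the initial time, and we iterate.
\end{proof}

\begin{theo}\label{cir}
Let $\sigma>0$, $\delta,b\ge0$ and $p\in[0,1]$. Let $\lambda:[0,\infty)\to(0,\infty)$ be locally H\"older continuous of order $\gamma>\frac12$. Consider nonnegative solutions of
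$$
dR_t=\sigma\sqrt{R_t}\,dW_t+\frac{\sigma^2}4(\delta-bR_t)\,dt+(2p-1)\,d\ell^0_t(R-\lambda^2),
$$
where
$$
\ell^0_t(R-\lambda^2)=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\I_{\{|R_r-\lambda^2(r)|<\eps\}}\,d\langle R\rangle_r .
$$
For $p=1$ require $R\ge\lambda^2$, and for $p=0$ require $R\le\lambda^2$. For every initial value compatible with these constraints there is a strong solution, and it is pathwise unique.
\end{theo}
If $\lambda$ has bounded variation, $\ell^0$ is the symmetric semimartingale local time used in \cite{T1,T2}.\medskip

\begin{proof}
Fix a compact time interval, on which $\lambda\ge\lambda_0>0$. Put $X=2\sqrt R/\sigma$ and $\ph=2\lambda/\sigma$. Then $R-\lambda^2=\frac\sigma2(\sqrt R+\lambda)(X-\ph)$. Comparing the two occupation windows on short time intervals, we see that one local time exists if and only if the other does, and that $d\ell^0(R-\lambda^2)=\sigma\lambda\,d\ell$. By It\^o's formula, in the region $R>\lambda_0^2/4$ the equation is equivalent to
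$$
dX_t=dW_t+\Big(\frac{\delta-1}{2X_t}-\frac{\sigma^2b}8X_t\Big)dt+\beta\,d\ell_t .
$$
After truncation of the drift, Proposition \ref{one} applies. It also applies up to stopping times, since a stopped solution can be continued. In the region $R<\lambda_0^2/2$ we have the classical CIR equation, which has a pathwise unique strong solution. We concatenate at the successive exit times of the two overlapping regions. There is no explosion, because above $\max\lambda^2$ the equation is again the classical one.
\end{proof}

\subsection{The exponent $\frac12$ and concluding remarks}
\begin{theo}\label{sharp}
Let $M,K>0$ be arbitrarily small, and take $\gamma=\frac12$ in (\ref{class}).
\begin{itemize}
\item[(i)] Let $d=2$ and $p=1$. There are $C^\infty$ functions $\ph_n$ satisfying (\ref{class}), with $\ph_n\to0$ uniformly, and a number $\vartheta>0$, with the following property. The normally reflected Brownian motions above $\ph_n$, started at the origin, converge in law to Brownian motion in the upper half plane reflected in the oblique direction $(\vartheta,1)$.
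\item[(ii)] Let $d\ge1$, $p>\frac12$ and $\ph(t)=-K\sqrt{(1-t)^+}$. No solution of (\ref{sde}) started at time $0$ has densities $k\rho$ with $k$ continuous and satisfying (\ref{gauss}) for $T=1$. For $p<\frac12$ the same holds with $-\ph$.
\end{itemize}
\end{theo}
\begin{proof}
(i) Let $\zeta=\sqrt{1+2i}$, with positive real and imaginary parts. The function
$$
U(t,x)=x_1-\vartheta x_2+a\operatorname{Re}e^{i(x_1-t)-\zeta x_2}
$$
solves $\partial_tU+\frac12\Delta U=0$. It satisfies $N\cdot\nabla U=0$ on the travelling wave $x_2=h(x_1-t)$ provided that
$$
h'(\xi)=\frac{-\vartheta-a\operatorname{Re}(\zeta e^{i\xi-\zeta h})}{1+a\operatorname{Re}(ie^{i\xi-\zeta h})}.
$$
For small $a,\vartheta$, solve this equation with $h(0)=0$, and put $\Pi(a,\vartheta)=h(2\pi)$. Clearly $\Pi(0,\vartheta)=-2\pi\vartheta$. For $\vartheta=0$ we have $h=ah_1+O(a^2)$, with $h_1=\operatorname{Re}(i\zeta(e^{i\xi}-1))$, and
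\begin{align*}
\Pi(a,0)&=a^2\int_0^{2\pi}\big[h_1\operatorname{Re}(\zeta^2e^{i\xi})+\operatorname{Re}(\zeta e^{i\xi})\operatorname{Re}(ie^{i\xi})\big]d\xi+O(a^3)\\
&=\pi a^2(1+|\zeta|^2)\operatorname{Im}\zeta+O(a^3).
\end{align*}
By the implicit function theorem, for small $a>0$ there is $\vartheta>0$ of order $a^2$ for which $h$ is $2\pi$-periodic. Moreover $\|h\|_{C^1}=O(a)$. Hence, for small $a$, all the functions $\ph_n(t,x_1)=n^{-1}h(nx_1-n^2t)$ satisfy (\ref{class}) with $\gamma=\frac12$.

Let $X^n$ be the reflected process above $\ph_n$, driven by $W$, and put $L_t=\sup_{r\le t}(-W^2_r)$. By Skorokhod's lemma, its local time is $\sup_{r\le t}(\ph_n(r,X^{n,1}_r)-W_r^2)$. Thus $X^{n,2}=W^2+L+O(1/n)$. Let $U_n(t,x)=n^{-1}U(n^2t,nx)$. Then $dU_n(t,X^n_t)=\nabla U_n\cdot dW_t$, and
$$
|\nabla U_n(t,X^n_t)-(1,-\vartheta)|\le Ce^{-n(\operatorname{Re}\zeta)(W^2_t+L_t)}.
$$
So $X^{n,1}-\vartheta X^{n,2}-(W^1-\vartheta W^2)\to0$ locally uniformly in probability. Therefore $X^n$ converges in law to $W+(\vartheta,1)L$.

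(ii) Suppose that there is such a solution. By (\ref{lt}), the continuity of $k$ and the lower bound, $\EE\,d\ell_t\ge c\,dt$ on $[\frac12,1)$. The function $\Psi(t,x)=g_{1-t}(x_d)$ solves $\partial_t\Psi+\frac12\Delta\Psi=0$, and on $\Gamma$ we have $\partial_d\Psi=c'/(1-t)$ with $c'>0$. By It\^o's formula,
$$
\EE\,\Psi(t,X_t)\ge\beta cc'\int_{1/2}^t\frac{dr}{1-r}\longrightarrow\infty\qquad(t\uparrow1).
$$
But the upper bound in (\ref{gauss}) keeps $\EE\,\Psi(t,X_t)$ bounded.
\end{proof}

\begin{rem}
Theorem \ref{sharp} concerns the stability and the Gaussian bounds. It does not assert that (\ref{sde}) has no solution when $\gamma=\frac12$. Part (i) shows that at this regularity the process obtained by smooth approximation depends on the approximation, even for the half plane.
\end{rem}

\begin{rem}
The curves in Theorem \ref{cir} may be nowhere differentiable. They include all strictly positive curves in $H^{1,q}_{loc}$ for $q>2$, but not all of the class $H^{1,2}_{loc}$ of \cite{T1}, which has the same scaling as $\gamma=\frac12$. For $d\ge2$ we have treated interfaces that are global graphs, and we make no claim about pathwise uniqueness.
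\end{rem}

\end{document}
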